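\documentclass{amsart}
\usepackage{amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section} \numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lin}{\beta_{\mathrm{lin}}}

\begin{document}

\title[A short proof of scattering for a particle in a Bose gas]
{A short proof of scattering for a particle interacting with a Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L\'eger's theorem on a particle coupled to a Bose gas in five dimensions: the velocity of the particle converges, and the field approaches a traveling wave in $L^\infty$. The proof rests on a dilation identity for the kernel of the self-force. It does not distinguish between subsonic and supersonic motion, and it does not require the Fourier transform of the potential to vanish at the origin.
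\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and results obtained}
This paper concerns the long-time behavior of a heavy particle traveling through a Bose gas. We use the Bogoliubov limit of the mean-field model of J. Fr\"ohlich, Z. Gang and A. Soffer \cite{FGS}:
\begin{equation}\label{system}
\begin{cases}
i\partial_t\beta=-\Delta\beta+\Re\beta+\sqrt{\rho_0}\,W(X(t)-x),\\
\dot X(t)=P(t),\\
\dot P(t)=\sqrt{\rho_0}\displaystyle\int\nabla_x\big[W(X(t)-x)\big]\,\Re\beta(t,x)\,dx.
\end{cases}
\end{equation}
Here $X$ and $P$ are the position and velocity of the particle, the complex field $\beta$ describes the gas, $W$ is a real potential and $\rho_0>0$. The speed of sound is $1$.

In three dimensions, D. Egli, J. Fr\"ohlich, Z. Gang, A. Shao and I. M. Sigal \cite{EFGSS} studied well-posedness and traveling waves. Fr\"ohlich and Gang proved that the motion is asymptotically ballistic for subsonic initial velocities \cite{FG1}, and for a range of supersonic ones \cite{FG2}. In the second case the particle is slowed down by Cherenkov radiation.

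T. L\'eger \cite{L} treated arbitrary initial velocities in dimension five. He assumes that $W=(-\Delta)^nV$ with $n>1/4$, and that $\rho_0$, $W$ and the initial field are small. His argument is the only earlier proof of this result that we know. Our purpose is to give a simpler one, which yields the following statement (see Theorem \ref{main} for the precise version).

\begin{theorem}
Let $W$ be a regular and localized potential on $\R^5$, let $P(0)\in\R^5$, and let $\beta(0)$ be localized and of finite energy. If $\rho_0$ is small enough, then $\dot P\in L^1(0,\infty)$, and $\beta(t,\cdot+X(t))$ converges uniformly to the profile of a traveling wave.
\end{theorem}

\begin{remark}
Neither $\widehat W(0)=0$ nor smallness of the initial field is needed. On the other hand, we do not recover the pointwise rate for $\dot P$ stated in \cite[Proposition 3.1]{L}. That rate is an intermediate step there and is not part of the main theorem.
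\end{remark}

\subsection{Difficulties of the problem}
Once the field is eliminated, the force that the particle exerts on itself takes the form
\[
\int_0^tK\big(\tau,X(t)-X(t-\tau)\big)\,d\tau ,
\]
where $K$ and $\nabla K$ decay like $\tau^{-5/2}$. Replacing the trajectory by its tangent line at time $t$ produces a friction force $F(P(t))$. This replacement moves the second argument of $K$ by at most $\tau\int_{t-\tau}^t|\dot P|$, so the obvious bound for the error is
\[
\int_0^t(1+t-s)^{-1/2}|\dot P(s)|\,ds .
\]
The kernel here is not integrable. In \cite{L} the missing decay comes from a bootstrap on the sizes of $\dot P$ and $(|P|-1)_+$. The bootstrap confines the stationary point of an oscillatory integral to low frequencies, where the vanishing of $\widehat W$ can be exploited.

We gain a full power of $\tau$ from an identity instead. We show that
\begin{equation}\label{idintro}
\tau K=(\tau\partial_\tau+y\cdot\nabla_y)A+B,
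\end{equation}
where $A$, $\nabla A$ and $\nabla B$ also decay like $\tau^{-5/2}$. Along a straight line through the origin, $\partial_\tau+\tau^{-1}y\cdot\nabla_y$ is the total derivative in $\tau$. Along any other path it differs from the total derivative by the variation of the velocity, with no factor $\tau$. The exponent $-1/2$ above thus becomes $-3/2$, whatever the trajectory.

\subsection{The role of the dimension}
The dimension matters because we need $\int_1^\infty\tau\cdot\tau^{-d/2}\,d\tau<\infty$, that is, $d\geqslant5$. Without \eqref{idintro} our argument would need $d\geqslant7$. We make no claim in dimensions three and four.

\subsection{Strategy of the proof}
The argument has three steps.

\subsubsection*{Step 1: The equation for the particle}
In Section \ref{setup} we eliminate the field and define the friction $F$. All we need to know about it is that $|F(p)|\leqslant-p\cdot F(p)$: the kinetic energy lost to friction controls the momentum lost.

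\subsubsection*{Step 2: Integrability of the acceleration}
The identity \eqref{idintro} bounds $\dot P-F(P)$ in $L^1$ by a constant plus a small multiple of $\|\dot P\|_{L^1}$. Together with Step 1, this gives $\dot P\in L^1$ (Sections \ref{ballistic} and \ref{key}).

\subsubsection*{Step 3: Convergence of the field}
In Section \ref{field} we apply dominated convergence to Duhamel's formula.

\medskip
Several ingredients come from earlier work. The splitting of the force into friction and remainder is due to Fr\"ohlich and Gang \cite{FG2}. They also prove a remainder bound of the same form as Lemma \ref{remainder}, in three dimensions and for their class of supersonic trajectories. The idea of relying on the sign of the friction is L\'eger's. Closing an integral inequality for the acceleration at weak coupling is the method of \cite{IKS} and \cite{FG1}. The scaling vector field is a classical tool for wave equations \cite{Kl,Mo}, and the inequality $|\xi|\leqslant\omega(\xi)$ behind Step 1 is Landau's criterion for superfluidity. We have not found \eqref{idintro}, or the resulting $L^1$ argument, in the literature on this model.

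Apart from textbook facts, the only result we quote is the linear dispersive estimate of S. Gustafson, K. Nakanishi and T.-P. Tsai \cite{GNT}, stated in Lemma \ref{gnt}.

\subsection{Notations and main result}
From now on $x,y,\xi\in\R^5$.
\begin{itemize}
\item We write $\widehat g(\xi)=\mathcal Fg(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$, $\jb s=\sqrt{1+s^2}$ and $(g,h)=\Re\int\bar gh$.
\item We set $r=|\xi|$, $\omega=r\jb r$ and $U=r/\jb r$. The Fourier multipliers with symbols $\omega$ and $U$ are denoted by $L$ and $U$.
\item $\M$ is the Banach algebra of Fourier transforms of finite complex measures, normed by total variation. Its elements are bounded and continuous, and they are bounded multipliers on $L^1$ and $L^\infty$.
\item The energy space $\E$ has norm $\|\beta\|_\E=\|\Re\beta\|_{H^1}+\|\Im\beta\|_{\dot H^1}$.
\item The potential is measured by $\|W\|_*=\|W\|_{\mathbf W^{4,1}}+\|x\cdot\nabla W\|_{\mathbf W^{2,1}}$, where $\mathbf W^{k,1}$ is the Sobolev space based on $L^1$.
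\item We put $w(x)=\sqrt{\rho_0}\,W(-x)$ and $w_X=w(\cdot-X)$, so that the source term in \eqref{system} is $w_{X(t)}$. We also put $\varepsilon=\rho_0\|W\|_*^2=\|w\|_*^2$.
\item Implicit constants do not depend on $W$, $\rho_0$ or the solution.
\end{itemize}

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $W\in H^3(\R^5)$ be real with $\|W\|_*<\infty$. Let $X_0,P_0\in\R^5$, and let $\beta_0\in\E$ satisfy $U^{3/2}\Re\beta_0\in L^1$ and $U^{5/2}\Im\beta_0\in L^1$. Assume that
\begin{equation}\label{small}
\rho_0\|W\|_*^2\,\big(1+|P_0|+\|\beta_0\|_\E\big)\leqslant c .
\end{equation}
Then the solution of \eqref{system} with data $(X_0,P_0,\beta_0)$ satisfies $\dot P\in L^1(0,\infty)$, and there are $P_\infty\in\R^5$ and $\beta_\infty\in L^\infty(\R^5)$ such that
\[
P(t)\to P_\infty,\qquad \|\beta(t)-\beta_\infty(\cdot-X(t))\|_\infty\to0\qquad\text{as }t\to+\infty .
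\]
The profile satisfies, in the sense of distributions,
\begin{equation}\label{profile}
H_\infty\begin{pmatrix}\Re\beta_\infty\\ \Im\beta_\infty\end{pmatrix}=\begin{pmatrix}0\\ w\end{pmatrix},
\qquad
H_\infty=\begin{pmatrix}P_\infty\cdot\nabla&-\Delta\\ \Delta-1&P_\infty\cdot\nabla\end{pmatrix}.
\end{equation}
\end{theorem}

The main theorem of \cite{L} (Theorem 1.3 there) is stated for $W=(-\Delta)^nV$, in terms of the norms
\begin{align*}
\|W\|'&=\|W\|_{\mathbf W^{4,1}}+\|(1+|x|^4)V\|_{H^{4n+4}}+\|W\|_{H^4},\\
|||\beta_0|||&=\|\beta_0\|_\E+\|U^{3/2}\Re\beta_0\|_1+\|U^{1/2}\Im\beta_0\|_1+\|U^{5/2}\Im\beta_0\|_1 .
\end{align*}
Lemma \ref{norms} shows that $\|W\|_*\lesssim_n\|W\|'$. That theorem is therefore contained in the following consequence of Theorem \ref{main}.

\begin{corollary}\label{leger}
Let $n>0$, $P_0\in\R^5$ and $\theta_0,\theta_0'>0$ be arbitrary. There is $\varepsilon_0\in(0,1)$ such that the conclusions of Theorem \ref{main} hold whenever $\rho_0<\varepsilon_0$, $W=(-\Delta)^nV$ with $\|W\|'<\theta_0$, and $|||\beta_0|||<\theta_0'$.
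\end{corollary}

\begin{remark}
In \cite{L} the right-hand side of \eqref{profile} is printed with $\rho_0W$ in place of $w=\sqrt{\rho_0}\,W(-\cdot)$. The square root is forced by \eqref{system} and agrees with \cite[(2.1)]{L}. The reflection comes from the convention $W(X-x)$ and disappears for even $W$.

Also, the normalization $|\widehat V(0)|=1$ of \cite{L} keeps $\|W\|'$ away from zero. Since $\theta_0$ is arbitrary, Corollary \ref{leger} applies with or without this normalization.
\end{remark}

\section{Set-up}\label{setup}
In Sections \ref{setup}--\ref{field}, $W$ and $\beta_0$ are as in Theorem \ref{main}. The condition \eqref{small} is used only to prove Proposition \ref{integrable}.

\subsection{Preliminaries}
Following \cite{GNT}, we diagonalize the field equation by setting $z=\Re\beta+iU\Im\beta$. This identifies $\E$ with $H^1(\R^5;\mathbb C)$. Our assumptions give $\|z_0\|_{H^1}\leqslant\|\beta_0\|_\E$ and $U^{3/2}z_0\in L^1$. Since $LU=-\Delta$ and $(1-\Delta)U=L$, the system becomes
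\begin{equation}\label{zsystem}
i\partial_tz=Lz+Uw_X,\qquad \dot X=P,\qquad \dot P=(\nabla w_X,z).
\end{equation}

\begin{lemma}\label{energy}
There is a unique global solution with $X\in C^2$ and $z\in C([0,\infty);H^1)$. It satisfies
\[
\sup_{t\geqslant0}|P(t)|\leqslant|P_0|+\|\beta_0\|_\E+\|w\|_2 .
\]
\end{lemma}

\begin{proof}
For any continuous path $X$, the first equation has the unique solution
\begin{equation}\label{duhamelz}
z(t)=e^{-itL}z_0-i\int_0^te^{-i\tau L}Uw_{X(t-\tau)}\,d\tau .
\end{equation}
Because $w\in H^2$, the resulting force $(\nabla w_{X(t)},z(t))$ is a globally Lipschitz function of $X|_{[0,t]}$ in the supremum norm, uniformly for bounded $t$. Picard iteration then gives existence and uniqueness on every bounded interval.

Next, \eqref{zsystem} yields
\[
\frac d{dt}\,\frac12\|z\|_{H^1}^2=(z,-iLw_X),\qquad
\frac d{dt}(w_X,z)=-P\cdot\dot P+(w_X,-iLz).
\]
As $iL$ is skew-adjoint, $|P|^2+\|z\|_{H^1}^2+2(w_X,z)$ is conserved. The Cauchy--Schwarz inequality gives $|P|^2-\|w\|_2^2\leqslant|P_0|^2+\|z_0\|_{H^1}^2+2\|w\|_2\|z_0\|_{H^1}$, and the bound follows.
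\end{proof}

In terms of $\beta$, formula \eqref{duhamelz} reads
\begin{equation}\label{duhamel}
\beta(t,x+X(t))=\lin(t,x+X(t))+\int_0^tG\big(\tau,x+X(t)-X(t-\tau)\big)\,d\tau,
\end{equation}
where
\[
\lin(t)=\Re\,e^{-itL}z_0+iU^{-1}\Im\,e^{-itL}z_0,\qquad
G(\tau)=-U\sin(\tau L)w-i\cos(\tau L)w .
\]
Note that $G$ is the function $\lin$ corresponding to $z_0=-iUw$. We have $U^{5/2}w\in L^1$, because $U^{5/2}\in\M$ (see the appendix). Hence Lemma \ref{freedecay} gives
\begin{equation}\label{fielddecay}
\|\lin(t)\|_\infty+\|G(t)\|_\infty=O(t^{-3/2})\qquad(t\geqslant1).
\end{equation}
Moreover $\widehat w\in L^1$, since $w\in H^3$. So $G(\tau)$ is uniformly continuous in $x$, and it is bounded uniformly in $\tau$.

\subsection{An equation for the particle alone}
Let
\[
\mu(\xi)=(2\pi)^{-5}|\widehat w(\xi)|^2,\qquad \Phi=\tau\omega-y\cdot\xi .
\]
The function $\mu$ is nonnegative and even. We have $\xi\cdot\nabla\widehat w=-\mathcal F(5w+x\cdot\nabla w)$. Thus $\jb r^4\widehat w$ and $\jb r^2\,\xi\cdot\nabla\widehat w$ belong to $\M$, with norms $\lesssim\|w\|_*$. In particular $\widehat w$ and its distributional radial derivative are continuous away from $0$, so $\widehat w$ is $C^1$ along rays. By the product rule,
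\begin{equation}\label{mu}
\|\jb r^8\mu\|_\M+\|\jb r^6\,\xi\cdot\nabla\mu\|_\M\lesssim\varepsilon .
\end{equation}

\begin{lemma}\label{memory}
There is $f\in L^1(0,\infty)$ such that
\[
\dot P(t)=f(t)+\int_0^tK\big(\tau,X(t)-X(t-\tau)\big)\,d\tau,\qquad
K(\tau,y)=-\int\xi\,U\mu\cos\Phi\,d\xi .
\]
Moreover $\|K(\tau,\cdot)\|_\infty\lesssim\varepsilon\jb\tau^{-5/2}$.
\end{lemma}

\begin{proof}
Insert \eqref{duhamel} into $\dot P(t)=\int\nabla w(x)\,\Re\beta(t,x+X(t))\,dx$. The contribution of $\lin$ is $f(t)=(\nabla w_{X(t)},e^{-itL}z_0)$. It is bounded by $\|\nabla w\|_2\|z_0\|_2$. It is also $O(t^{-3/2})$, by \eqref{fielddecay} and $\nabla w\in L^1$. Hence $f$ is integrable.

For the other term, Plancherel's theorem and the evenness of $\mu$ give
\[
\int\nabla w(x)\,\Re G(\tau,x+y)\,dx=\int i\xi\,U\mu\sin(\tau\omega)\,e^{iy\cdot\xi}\,d\xi=K(\tau,y).
\]
The bound on $K$ follows from \eqref{mu} and Lemma \ref{kernels} with $b=\xi_jU\jb r^{-8}$.
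\end{proof}

We define the friction as the self-force on a particle that has always moved with velocity $p$:
\[
F(p)=\int_0^\infty K(\tau,\tau p)\,d\tau .
\]

\begin{lemma}\label{friction}
For every $p\in\R^5$ we have $|F(p)|\leqslant-p\cdot F(p)$.
\end{lemma}

\begin{proof}
Let $\sigma=\omega-p\cdot\xi$. Then $F(p)$ is the limit as $\eta\to0^+$ of
\[
F_\eta=\int_0^\infty e^{-\eta\tau}K(\tau,\tau p)\,d\tau=-\int\xi\,U\mu\,\frac{\eta}{\eta^2+\sigma^2}\,d\xi .
\]
Since $|\xi|\leqslant\omega=p\cdot\xi+\sigma$, we get
\[
|F_\eta|\leqslant-p\cdot F_\eta+\int U\mu\,\frac{\eta\sigma}{\eta^2+\sigma^2}\,d\xi .
\]
The last fraction has modulus at most $1/2$ and tends to $0$ for every $\xi$. As $\mu\in L^1$, the last integral tends to $0$.
\end{proof}

\section{Ballistic motion of the particle}\label{ballistic}
We now prove the part of Theorem \ref{main} that concerns the particle.

\begin{proposition}\label{integrable}
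If \eqref{small} holds with $c$ small enough, then $\dot P\in L^1(0,\infty)$. In particular $P(t)$ has a limit $P_\infty$.
\end{proposition}

\subsection{The remainder}
The following estimate is proved in Section \ref{key}.

\begin{lemma}\label{remainder}
The function $R(t)=\dot P(t)-F(P(t))$ satisfies
\[
|R(t)|\lesssim|f(t)|+\varepsilon\jb t^{-3/2}+\varepsilon\int_0^t\jb{t-s}^{-3/2}|\dot P(s)|\,ds .
\]
\end{lemma}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Proposition \ref{integrable}]
Let $m=1+\sup_t|P(t)|$. We have $\|w\|_2\lesssim\sqrt\varepsilon$, so Lemma \ref{energy} and \eqref{small} give $m\varepsilon\lesssim c$ when $c\leqslant1$. By Lemma \ref{friction},
\[
|\dot P|\leqslant-P\cdot F(P)+|R|=-P\cdot\dot P+P\cdot R+|R|\leqslant-\frac d{dt}\frac{|P|^2}2+m|R| .
\]
Integrating over $[0,T]$ and using Lemma \ref{remainder}, we obtain
\[
\int_0^T|\dot P|\leqslant\frac{|P_0|^2}2+Cm\big(\|f\|_{L^1}+\varepsilon\big)+Cm\varepsilon\int_0^T|\dot P|
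\]
with an absolute constant $C$. Choose $c$ so small that $Cm\varepsilon\leqslant1/2$. The last term is finite and can be absorbed on the left. This bounds $\int_0^T|\dot P|$ independently of $T$.
\end{proof}

\section{Proof of Lemma \ref{remainder}}\label{key}

\subsection{The dilation identity}
The dispersion relation satisfies
\begin{equation}\label{euler}
\xi\cdot\nabla\omega-\omega=\frac{r^3}{\jb r}=r^2U .
\end{equation}
The same factor $U$ appears in $K$, and this suggests introducing
\[
A(\tau,y)=\int\frac\xi{r^2}\,\mu\,\sin\Phi\,d\xi,\qquad
B(\tau,y)=\int\frac\xi{r^2}\,(4\mu+\xi\cdot\nabla\mu)\sin\Phi\,d\xi .
\]
By \eqref{mu} and differentiation under the integral sign, $A$ is $C^1$ in $(\tau,y)$ and $B$ is $C^1$ in $y$. Below, $\nabla A$ and $\nabla B$ are gradients in $y$.

\begin{lemma}\label{dilation}
We have
\begin{equation}\label{identity}
\tau K=(\tau\partial_\tau+y\cdot\nabla)A+B
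\end{equation}
and
\begin{equation}\label{ABdecay}
\|A(\tau)\|_\infty+\|\nabla A(\tau)\|_\infty+\|\nabla B(\tau)\|_\infty\lesssim\varepsilon\jb\tau^{-5/2}.
\end{equation}
\end{lemma}

\begin{proof}
The phase $\Phi$ is linear in $(\tau,y)$, so
\[
(\tau\partial_\tau+y\cdot\nabla)A=\int\frac\xi{r^2}\,\mu\,\Phi\cos\Phi\,d\xi .
\]
The $j$-th component of the amplitude of $B$ is the divergence of the vector field $(\xi_jr^{-2}\mu)\,\xi$. Integrating by parts in $r$, we find
\[
B=-\int\frac\xi{r^2}\,\mu\,(\xi\cdot\nabla_\xi\Phi)\cos\Phi\,d\xi .
\]
There are no boundary terms, because $r^4\mu\to0$ as $r\to0$ and as $r\to\infty$. By \eqref{euler} we have $\Phi-\xi\cdot\nabla_\xi\Phi=-\tau r^2U$. Adding the two formulas gives \eqref{identity}.

The bound \eqref{ABdecay} follows from \eqref{mu} and Lemma \ref{kernels}, applied with $b=\xi_jr^{-2}\jb r^{-8}$, $b=\xi_j\xi_kr^{-2}\jb r^{-8}$ and $b=\xi_j\xi_kr^{-2}\jb r^{-6}$.
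\end{proof}

\subsection{End of the proof of Lemma \ref{remainder}}
Fix $t>0$. For $0<\tau\leqslant t$ set
\[
Y(\tau)=X(t)-X(t-\tau),\qquad Z(\tau)=\tau P(t),\qquad \delta(\tau)=\int_{t-\tau}^t|\dot P(s)|\,ds .
\]
The quotient $Y/\tau$ is the average of $P$ over $[t-\tau,t]$, and $Y'=P(t-\tau)$. Hence
\begin{equation}\label{chord}
|Y/\tau-Y'|\leqslant\delta,\qquad |Y-Z|\leqslant\tau\delta .
\end{equation}
Divide \eqref{identity} by $\tau$ and evaluate it along each of the two paths:
\begin{align*}
K(\tau,Y)&=\frac d{d\tau}A(\tau,Y)+\frac{B(\tau,Y)}\tau+\Big(\frac Y\tau-Y'\Big)\cdot\nabla A(\tau,Y),\\
K(\tau,Z)&=\frac d{d\tau}A(\tau,Z)+\frac{B(\tau,Z)}\tau .
\end{align*}
We subtract and integrate in $\tau$. Both paths start at the origin, so the boundary terms at $\tau=0$ cancel. By \eqref{chord}, \eqref{ABdecay} and Fubini's theorem,
\begin{align*}
\Big|\int_0^t\big[K(\tau,Y)-K(\tau,Z)\big]\,d\tau\Big|
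&\leqslant2\|A(t)\|_\infty+\int_0^t\big(\|\nabla A(\tau)\|_\infty+\|\nabla B(\tau)\|_\infty\big)\,\delta(\tau)\,d\tau\\
&\lesssim\varepsilon\jb t^{-5/2}+\varepsilon\int_0^t\jb{t-s}^{-3/2}|\dot P(s)|\,ds .
\end{align*}
Finally, Lemma \ref{memory} shows that
\[
R(t)=f(t)+\int_0^t\big[K(\tau,Y)-K(\tau,Z)\big]\,d\tau-\int_t^\infty K(\tau,\tau P(t))\,d\tau ,
\]
and that the last integral is $\lesssim\varepsilon\jb t^{-3/2}$. This proves the lemma. \qed

\section{Scattering of the field}\label{field}
By \eqref{fielddecay} and the boundedness of $G$, we have $\int_0^\infty\|G(\tau)\|_\infty\,d\tau<\infty$. We may therefore define the bounded function
\[
\beta_\infty(x)=\int_0^\infty G(\tau,x+\tau P_\infty)\,d\tau .
\]
Formula \eqref{duhamel} gives
\begin{align*}
\|\beta(t,\cdot+X(t))-\beta_\infty\|_\infty
&\leqslant\|\lin(t)\|_\infty+\int_t^\infty\|G(\tau)\|_\infty\,d\tau\\
&\quad+\int_0^t\big\|G(\tau,\cdot+X(t)-X(t-\tau))-G(\tau,\cdot+\tau P_\infty)\big\|_\infty\,d\tau .
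\end{align*}
The first two terms tend to $0$ by \eqref{fielddecay}. For fixed $\tau$, Proposition \ref{integrable} gives $X(t)-X(t-\tau)\to\tau P_\infty$. Since $G(\tau)$ is uniformly continuous, the last integrand tends to $0$. It is at most $2\|G(\tau)\|_\infty$, so the last term tends to $0$ by dominated convergence.

It remains to check \eqref{profile}. Let $g(\tau)$ be the column vector formed by the real and imaginary parts of $G(\tau,\cdot+\tau P_\infty)$. The definition of $G$ shows that
\[
\partial_\tau g=H_\infty g,\qquad g(0)=-\begin{pmatrix}0\\ w\end{pmatrix},
\]
and $\|g(\tau)\|_\infty\to0$ by \eqref{fielddecay}. Pairing with a test function and integrating over $\tau\in(0,\infty)$ gives \eqref{profile}. This completes the proof of Theorem \ref{main}. \qed

\appendix
\section{Some linear estimates}
Fix a smooth function $\chi$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\lambda\in2^{\mathbb Z}$ let $\chi_\lambda(\xi)=\chi(r/\lambda)-\chi(2r/\lambda)$. We quote the following estimate.

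\begin{lemma}[{\cite[Theorem 2.2]{GNT}}]\label{gnt}
For $t>0$ and $\lambda\in2^{\mathbb Z}$,
\[
\|\mathcal F^{-1}(e^{\pm it\omega}\chi_\lambda)\|_\infty\lesssim t^{-5/2}\Big(\frac{\omega'(\lambda)}\lambda\Big)^{-2}\omega''(\lambda)^{-1/2}\simeq t^{-5/2}U(\lambda)^{3/2}.
\]
\end{lemma}

Here $\omega'(r)\simeq\jb r$ and $\omega''(r)\simeq U(r)$. The left-hand side is also trivially $\lesssim\lambda^5$.

Suppose that $|\partial^\gamma b|\lesssim_\gamma N\lambda^{-|\gamma|}$ on the support of $\chi_\lambda$ for all $\gamma$. By scaling,
\begin{equation}\label{dyadicM}
\|b\chi_\lambda\|_\M\lesssim N .
\end{equation}
Writing $b\chi_\lambda=b\chi_\lambda(\chi_{\lambda/2}+\chi_\lambda+\chi_{2\lambda})$, we deduce that
\begin{equation}\label{dyadic}
\|\mathcal F^{-1}(e^{\pm it\omega}b\chi_\lambda)\|_\infty\lesssim N\min\big\{\lambda^5,\ t^{-5/2}U(\lambda)^{3/2}\big\}.
\end{equation}

For $r\geqslant1$ and fixed $s\in\R$, the functions $U^s-1$ and $\omega-r^2-\frac12$ are symbols of order $-2$. Summing \eqref{dyadicM} over $\lambda>\Lambda$, we obtain for dyadic $\Lambda\geqslant1$
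\begin{equation}\label{high}
\big\|U^s\big(1-\chi(r/\Lambda)\big)\big\|_\M\lesssim_s1,\qquad
\big\|(\omega-r^2-\tfrac12)\big(1-\chi(r/\Lambda)\big)\big\|_\M\lesssim\Lambda^{-2}.
\end{equation}
For $s>0$ we can also sum over $\lambda\leqslant1$ with $N=\lambda^s$, so that $U^s\in\M$.

\begin{lemma}\label{kernels}
Let $b$ be smooth on $\R^5\setminus\{0\}$, with $|\partial^\gamma b|\lesssim_\gamma r^{-1-|\gamma|}\jb r^{-5}$ for all $\gamma$. Then for $\nu\in\M$ and $\tau\geqslant0$,
\[
\sup_y\Big|\int e^{\pm i\Phi}\,b\,\nu\,d\xi\Big|\lesssim\jb\tau^{-5/2}\|\nu\|_\M .
\]
\end{lemma}

\begin{proof}
Multiplication by $\nu$ is convolution with a finite measure, so we may take $\nu=1$. Apply \eqref{dyadic} with $N=\lambda^{-1}\jb\lambda^{-5}$ and sum over $\lambda$. Both $\sum\lambda^4\jb\lambda^{-5}$ and $\sum\lambda^{-1}\jb\lambda^{-5}U(\lambda)^{3/2}$ converge.
\end{proof}

\begin{lemma}\label{freedecay}
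Let $g\in L^2$ with $U^{3/2}g\in L^1$. For $j\in\{0,1\}$ and $t\geqslant1$,
\[
\|U^{-j}e^{-itL}g\|_\infty\lesssim t^{-3/2}\|U^{3/2}g\|_1 .
\]
\end{lemma}

\begin{proof}
With $s=j+3/2$, it suffices to show that $\|\mathcal F^{-1}(e^{-it\omega}U^{-s})\|_\infty\lesssim t^{-3/2}$. Let $\Lambda$ be dyadic with $t\leqslant\Lambda<2t$. By \eqref{dyadic}, the pieces with $\lambda\leqslant2\Lambda$ contribute at most a constant times
\[
\sum_{\lambda<1/t}\lambda^{5/2}+t^{-5/2}\sum_{1/t\leqslant\lambda\leqslant2\Lambda}U(\lambda)^{-1}\lesssim t^{-3/2}.
\]
Set $q=(\omega-r^2-\frac12)(1-\chi(r/\Lambda))$. The remaining part of the symbol is
\[
e^{-it(r^2+1/2)}\cdot e^{-itq}\cdot U^{-s}\big(1-\chi(r/(2\Lambda))\big).
\]
By \eqref{high}, the third factor is bounded in $\M$. So is the second, since $\|e^{-itq}\|_\M\leqslant e^{t\|q\|_\M}\lesssim1$. The inverse Fourier transform of the first factor is a Schr\"odinger kernel, whose modulus is $(4\pi t)^{-5/2}$.
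\end{proof}

The last lemma is needed only to deduce Corollary \ref{leger} from Theorem \ref{main}.

\begin{lemma}\label{norms}
If $n>0$ and $W=(-\Delta)^nV$, then $\|W\|_*\lesssim_n\|W\|'$.
\end{lemma}

\begin{proof}
Only $\|x\cdot\nabla W\|_{\mathbf W^{2,1}}$ has to be estimated. We have $x\cdot\nabla W=(-\Delta)^nV_1$ with $V_1=x\cdot\nabla V-2nV$. Let $k=\lfloor4n\rfloor+3$. Since $(1+|x|)^{-3}\in L^2(\R^5)$, the Cauchy--Schwarz inequality gives
\[
\|V_1\|_{\mathbf W^{k,1}}\lesssim_n\|(1+|x|^4)V\|_{H^{k+1}}\leqslant\|W\|'.
\]
By Bernstein's inequalities, for $|\gamma|\leqslant2$,
\[
\|\chi_\lambda(D)\,\partial^\gamma(-\Delta)^nV_1\|_1\lesssim_n\lambda^{2n+|\gamma|}\jb\lambda^{-k}\|V_1\|_{\mathbf W^{k,1}} .
\]
This is summable over $\lambda\in2^{\mathbb Z}$, because $n>0$ and $k>2n+2$.
\end{proof}

\end{document}
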